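# A short proof of well-posedness below the energy space for the periodic fractional cubic NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demirbas, Erdoğan and Tzirakis proved that the cubic fractional Schrödinger equation on the circle, with $\frac12<\alpha<1$, is locally well-posed in $H^s$ for $s>\frac{1-\alpha}2$. For $s>\frac{10\alpha+1}{12}$ they proved that it is globally well-posed and that the nonlinear part of the solution has finite energy. We give short proofs of both theorems, for both signs of the nonlinearity, in the larger ranges $s\ge\frac{1-\alpha}2$ and $s>\frac{3\alpha+1}5$. The global proof consists of one integration by parts in time and one use of exact energy conservation. It needs no Strichartz estimate, high–low iteration or modified energy.

## 1. Introduction

Fix $\frac12<\alpha<1$ and $\sigma=\pm1$. On $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider

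$$iu_t+(-\Delta)^\alpha u=\sigma|u|^2u,\qquad u(0)=u_0\in H^s(\mathbb T).\tag{1}$$

The equation is focusing for $\sigma=1$ and defocusing for $\sigma=-1$. Put

$$\omega(\xi)=|\xi|^{2\alpha},\qquad U(t)=e^{it(-\Delta)^\alpha},\qquad P=\frac1\pi\int_0^{2\pi}|u_0|^2\,dx .$$

We write $f_n$ for Fourier coefficients, $\langle\xi\rangle=(1+\xi^2)^{1/2}$, and $\|f\|_r^2=\sum_n\langle n\rangle^{2r}|f_n|^2$. Bourgain's space $X^{s,b}$ [2] has norm

$$\|u\|_{X^{s,b}}=\|U(-t)u\|_{H^b_tH^s_x}=\|\langle n\rangle^s\langle\tau-\omega(n)\rangle^b\,\widehat u(\tau,n)\|_{L^2_\tau\ell^2_n},$$

and $X^{s,b}_T$ is its restriction to $[0,T]$. Solutions are understood in the sense of Duhamel's formula.

### Known results

Demirbas, Erdoğan and Tzirakis [5] proved two main theorems.

* **Local theorem.** Equation (1) is locally well-posed in $X^{s,b}_T$ for $s>\frac{1-\alpha}2$ and $b>\frac12$ close to $\frac12$. For $s>\frac12$ the existence time satisfies $T\gtrsim\|u_0\|_s^{-4-}$. This is a large-data bound, as their argument takes $T\le1$.
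* **Global theorem.** Equation (1) is globally well-posed for $s>\frac{10\alpha+1}{12}$, and $u(t)-e^{-i\sigma Pt}U(t)u_0\in H^\alpha$ for all $t$.

Their proof establishes trilinear and smoothing estimates in $X^{s,b}$ by a case analysis of frequency regions, and then runs Bourgain's high–low iteration [3]. It is written out for $\sigma=-1$.

Cho, Hwang, Kwon and Lee [4] reached the local endpoint $s=\frac{1-\alpha}2$. Sun and Tzvetkov [9, §2] gave a shorter proof of this by counting lattice points in dyadic blocks. Erdoğan, Gürel and Tzirakis [6] used a normal form to show that, for $s>\frac12$, the nonlinear part gains $2\alpha-1$ derivatives as long as the solution exists.

The widest global range is due to Megretski and Skouloudis [7], who treat the defocusing equation for all $s\ge\frac{1-\alpha}2$. They use the $I$-method on a rescaled torus, long-time bilinear Strichartz estimates, and an $L^6$ estimate derived from decoupling. Together with [6], this gives a second proof of the defocusing global theorem of [5].

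### Results

**Theorem A.** *Let $s>\frac{3\alpha+1}5$ and $\sigma=\pm1$. For every $u_0\in H^s$, equation (1) has a unique solution $u\in C(\mathbb R;H^s)$. For all $T<\infty$ and $\frac12<b\le1$, the map $u_0\mapsto u\in X^{s,b}_T$ is Lipschitz on bounded subsets of $H^s$. Moreover*

$$w(t):=u(t)-e^{-i\sigma Pt}U(t)u_0\in H^{s+2\alpha-1}\subset H^\alpha\qquad\text{for all }t.$$

*If $s<\alpha$ and $\|u_0\|_s\le R$, then*

$$\|w(t)\|_\alpha\le C_R\,(1+|t|)^{\frac{\alpha-s}{5s-3\alpha-1}}.\tag{2}$$

**Theorem B.** *Let $s\ge\frac{1-\alpha}2$, $\frac12<b<\frac34$ and $\sigma=\pm1$. For each $R>0$ there is $T>0$ such that, for $\|u_0\|_s\le R$, equation (1) has a unique solution in $X^{s,b}_T\subset C([0,T];H^s)$. The solution is a Lipschitz function of $u_0$. If $s>\frac12$, one can take $T=cR^{-2}$.*

Since

$$\frac{10\alpha+1}{12}-\frac{3\alpha+1}5=\frac{7(2\alpha-1)}{60}>0,$$

these statements contain both theorems of [5].

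### What is new

The main new step is Proposition 3, which replaces both the high–low iteration and the $I$-method. We insert the splitting $u=\text{linear wave}+w$ into the *exact* energy conservation law. The one quantity that diverges for rough data is the kinetic energy of the linear wave. It is constant in time, so it cancels. The remaining cross term is only linear in $w$, and smoothing and interpolation control it. Splitting off the linear wave is a classical idea (see [3, 8]). Here it is done once for the whole time interval, with no frequency parameter.

The two multilinear estimates that we need are essentially known, and we give shorter proofs of them.

* The smoothing estimate of [6] follows from one pointwise inequality, with no splitting into frequency regions (Lemma 1).
* The bilinear estimate of [4] follows from one weighted sum, with no Littlewood–Paley decomposition (Lemma 4).

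To my knowledge, the focusing case of Theorem A with $s\le\frac{10\alpha+1}{12}$ has not been stated before. In the defocusing case we do not recover the wider range of [7].

Only textbook facts are used without proof, and each is stated below. Theorem A does not depend on Theorem B.

## 2. Preliminaries

We give $\mathbb T$ the measure $dx/2\pi$, so that $P=2\|u_0\|_0^2$. We write $(f,g)=\int f\bar g$ and $D=(-\Delta)^{1/2}$. Constants may depend on $\alpha$ and on the regularity exponents. Since $\overline{u(-t)}$ solves (1) whenever $u$ does, we consider only $t\ge0$.

For $s>\frac12$, the space $H^s$ is an algebra and its elements have summable Fourier coefficients. For $r\ge s>\frac12$ we have

$$\big\||f|^2f\big\|_r\lesssim\|f\|_s^2\|f\|_r,\qquad \|f\|_{L^4}^4\lesssim\|f\|_{1/4}^4\le\|f\|_0^{4-1/s}\|f\|_s^{1/s}.\tag{3}$$

### Convexity

The function $\omega''(\xi)=2\alpha(2\alpha-1)|\xi|^{2\alpha-2}$ is positive, locally integrable and decreasing in $|\xi|$. For real $\xi,j,k$,

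$$\Omega(\xi,j,k):=\omega(\xi+j)+\omega(\xi+k)-\omega(\xi+j+k)-\omega(\xi)=-\int_0^j\!\!\int_0^k\omega''(\xi+x+y)\,dy\,dx .$$

The point $\xi+x+y$ lies in the convex hull of the four arguments of $\omega$. Hence

$$|\Omega(\xi,j,k)|\gtrsim|jk|\,N^{2\alpha-2}\quad\text{if }\ \xi,\ \xi+j,\ \xi+k,\ \xi+j+k\in[-N,N].\tag{4}$$

This standard computation reproves [5, Lemma 2].

### The equation for $s>\frac12$

The function $y=U(-t)u$ solves the ordinary differential equation

$$\dot y=-i\sigma U(-t)\big(|U(t)y|^2U(t)y\big)$$

in $H^s$. The right side is continuous in $(t,y)$, and it is $CR^2$-Lipschitz in $y$ on the ball of radius $R$. Picard's theorem and Gronwall's inequality give the following.

**(a)** If $\|u_0\|_s\le R$, there is a unique solution in $C([0,cR^{-2}];H^s)$, and it is bounded by $2R$. It continues uniquely as long as its $H^s$ norm stays bounded.

**(b)** If two solutions are bounded by $A$ in $H^s$ on $[0,T]$, then for $b\le1$

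$$\|u-\tilde u\|_{X^{s,b}_T}\lesssim_T\|y-\tilde y\|_{C^1([0,T];H^s)}\lesssim_{A,T}\|u_0-\tilde u_0\|_s .$$

The first inequality holds because $C^1([0,T];H^s)$ extends boundedly into $H^1(\mathbb R;H^s)$. Taking $\tilde u=0$ shows that $u\in X^{s,b}_T$.

Put $F=|u|^2u$. The equation for $y$ gives $\frac d{dt}\|u\|_0^2=2\operatorname{Re}(u,-i\sigma F)=0$, so mass is conserved. If $s\ge\alpha$, then also

$$\frac d{dt}\|D^\alpha u\|_0^2=2\sigma\operatorname{Re}(iD^{2\alpha}u,F),\qquad \frac d{dt}\|u\|_{L^4}^4=4\operatorname{Re}(u_t,F)=4\operatorname{Re}(iD^{2\alpha}u,F).$$

The first identity again comes from the equation for $y$. The second is valid because $u\in C_tH^\alpha\cap C^1_tH^{-\alpha}$ and $f\mapsto|f|^2f$ is continuous on $H^\alpha$. Thus

$$\|D^\alpha u(t)\|_0^2-\tfrac\sigma2\|u(t)\|_{L^4}^4\quad\text{is constant}.\tag{5}$$

Since $1/\alpha<2$, mass conservation, (5) and the second inequality in (3) bound $\|u(t)\|_\alpha$. The first inequality in (3) and Gronwall's inequality then bound $\|u(t)\|_s$. Therefore:

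**(c)** If $s\ge\alpha$ and $\|u_0\|_s\le R$, the solution is global and $\sup_{[0,T]}\|u\|_s\le C(R,T)$.

## 3. Proof of Theorem A

Throughout this section $s>\frac12$ and

$$\rho=s+2\alpha-1 .$$

Note that $\rho>\alpha$ and that $\frac{3\alpha+1}5>\frac12$.

### 3.1. Smoothing

For integers $n,j,k$ put

$$n_1=n+j,\qquad n_2=n+j+k,\qquad n_3=n+k,\qquad \Omega=\Omega(n,j,k).$$

By (4), $\Omega\ne0$ when $jk\neq0$. Define

$$B_t(f,g,h)_n=\sum_{j,k\ne0}\frac{e^{it\Omega}}{\Omega}\,f_{n_1}\overline{g_{n_2}}\,h_{n_3}.$$

**Lemma 1.** *For $f,g,h\in H^s$ these sums converge absolutely, and uniformly in $t$,*

$$\|B_t(f,g,h)\|_\rho\lesssim\|f\|_s\|g\|_s\|h\|_s .$$

*Proof.* The map $(n,j,k)\mapsto(n_1,n_2,n_3)$ is a bijection of $\mathbb Z^3$. By Cauchy–Schwarz in $(j,k)$, it therefore suffices to show that

$$\sup_n\sum_{j,k\ne0}K^2<\infty,\qquad K=\frac{\langle n\rangle^\rho}{|\Omega|\,\langle n_1\rangle^s\langle n_2\rangle^s\langle n_3\rangle^s}.$$

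Let $L\le M\le N$ be the numbers $\langle n_1\rangle,\langle n_2\rangle,\langle n_3\rangle$ in increasing order. Then

$$\langle n\rangle\le3N,\qquad N\le L+|j|+|k|,\qquad L\le(LM)^s .$$

With (4), these give

$$K\lesssim\frac{N}{|jk|\,(LM)^s}\le\frac1{|jk|}+\frac1{|j|M^s}+\frac1{|k|M^s}.$$

The first term is square summable. The median $M$ is at least the minimum of any two of the three numbers. So for every $n$ and $j$,

$$\sum_kM^{-2s}\le\sum_k\big(\langle n+k\rangle^{-2s}+\langle n+j+k\rangle^{-2s}\big)\lesssim1 .$$

Thus the second term is square summable, uniformly in $n$. The third term is symmetric to the second. ∎

For a solution $u$, set

$$a(t)=e^{i\sigma Pt}U(-t)u(t),\qquad v(t)=a(t)-u_0 .$$

Then $\|a\|_r=\|u\|_r$ and $\|v\|_r=\|w\|_r$ for every $r$. We now integrate by parts in time, as in [1, 6].

**Proposition 2.** *Let $u\in C([0,T];H^s)$ solve (1), and let $A=1+\sup_{[0,T]}\|u\|_s$. Then*

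$$\sup_{[0,T]}\|v\|_\rho\lesssim(1+T)A^5 .$$

*Proof.* We have

$$\dot a=-i\sigma e^{i\sigma Pt}U(-t)\big(|u|^2u-Pu\big),$$

so $a\in C^1([0,T];H^s)$ and $\|\dot a\|_s\lesssim A^3$.

In the sum $(|u|^2u)_n=\sum_{j,k}u_{n_1}\overline{u_{n_2}}u_{n_3}$, the terms with $jk=0$ add up to $(2\|u\|_0^2-|u_n|^2)u_n$. By mass conservation, $2\|u\|_0^2=P$. Hence

$$\dot a_n=i\sigma Q_n-i\sigma\sum_{j,k\ne0}e^{it\Omega}a_{n_1}\overline{a_{n_2}}a_{n_3},\qquad Q_n:=|a_n|^2a_n .$$

Integrate over $[0,t]$, and integrate by parts in each term of the sum:

$$v(t)=-\sigma\Big[B_{t'}(a,a,a)\Big]_{t'=0}^{t'=t}+\sigma\int_0^t\Big(iQ+B_{t'}(\dot a,a,a)+B_{t'}(a,\dot a,a)+B_{t'}(a,a,\dot a)\Big)\,dt'.$$

Sums and integrals can be interchanged because $(a_n)$ is bounded in $\ell^1$ and the proof of Lemma 1 bounds the sums of absolute values.

Since $\rho<s+1<3s$, we have $\|Q\|_\rho\le\|a\|_s^3\le A^3$. By Lemma 1, the boundary terms are $O(A^3)$ in $H^\rho$, and the other three integrands are $O(A^5)$. ∎

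### 3.2. The a priori bound

**Proposition 3.** *Let $\frac{3\alpha+1}5<s<\alpha$, and let $u_0\in H^\alpha$ with $\|u_0\|_s\le R$. Then the global solution given by (c) satisfies (2), with a constant that does not depend on $\|u_0\|_\alpha$.*

*Proof.* Implicit constants here may depend on $R$. Fix $T$ and put

$$Y=1+\sup_{[0,T]}\|v\|_\alpha<\infty .$$

On $[0,T]$ we have $\|u\|_s=\|u_0+v\|_s\lesssim Y$. By (3), mass conservation and Proposition 2,

$$\|u\|_{L^4}^4\lesssim Y^{1/s},\qquad\|v\|_\rho\lesssim(1+T)Y^5 .\tag{6}$$

Now expand $\|D^\alpha u\|_0^2=\|D^\alpha(u_0+v)\|_0^2$ in the conservation law (5). The term $\|D^\alpha u_0\|_0^2$ cancels, leaving

$$\|D^\alpha v\|_0^2=\tfrac\sigma2\big(\|u\|_{L^4}^4-\|u_0\|_{L^4}^4\big)-2\operatorname{Re}(D^\alpha u_0,D^\alpha v).\tag{7}$$

Write

$$2\alpha-s=(1-\theta)\alpha+\theta\rho,\qquad\theta=\frac{\alpha-s}{s+\alpha-1}.$$

The hypothesis on $s$ says exactly that $0<\theta<\frac14$. By Cauchy–Schwarz, interpolation and (6),

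$$|(D^\alpha u_0,D^\alpha v)|\le\|u_0\|_s\|v\|_{2\alpha-s}\le R\,\|v\|_\alpha^{1-\theta}\|v\|_\rho^\theta\lesssim(1+T)^\theta Y^{1+4\theta}.$$

Also $\|v\|_0\le2R$. Taking the supremum over $[0,T]$ in (7), we obtain

$$Y^2\lesssim Y^{1/s}+(1+T)^\theta Y^{1+4\theta}.$$

Both powers of $Y$ on the right are less than $2$. Therefore $Y\lesssim(1+T)^{\theta/(1-4\theta)}$. This is (2), because $\frac\theta{1-4\theta}=\frac{\alpha-s}{5s-3\alpha-1}$. ∎

### 3.3. Conclusion

For $s\ge\alpha$, global existence is (c).

Let $\frac{3\alpha+1}5<s<\alpha$ and $\|u_0\|_s\le R$. Let $u^{(m)}$ be the global solution whose datum is the $m$-th Fourier partial sum of $u_0$. By Proposition 3,

$$\sup_{[0,T]}\|u^{(m)}\|_s\le C(R,T)\qquad\text{for all }m\text{ and }T.$$

By (b), the sequence $u^{(m)}$ is Cauchy in $C([0,T];H^s)$ for every $T$. Its limit $u$ solves (1) with datum $u_0$ and obeys the same bound. The corresponding nonlinear parts $w^{(m)}(t)$ converge to $w(t)$ in $H^s$, so (2) passes to the limit by Fatou's lemma.

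In both cases, uniqueness follows from (a). Membership in $X^{s,b}_T$ and Lipschitz dependence follow from (b). Finally, $w(t)\in H^\rho\subset H^\alpha$ by Proposition 2. This proves Theorem A. ∎

## 4. Proof of Theorem B

For $s>\frac12$, statements (a) and (b) already give the theorem with $T=cR^{-2}$. The argument below covers all $s\ge s_0:=\frac{1-\alpha}2$.

Fix $\gamma$ with $\frac14<\gamma<1-b$. In particular $\gamma<\frac12<b$. We use the embedding $X^{s,b}_T\subset C([0,T];H^s)$ and, for $0<T\le1$, the linear estimates

$$\|U(t)f\|_{X^{s,b}_T}\lesssim\|f\|_s,\qquad\Big\|\int_0^tU(t-t')F(t')\,dt'\Big\|_{X^{s,b}_T}\lesssim T^{1-b-\gamma}\|F\|_{X^{s,-\gamma}_T}.\tag{8}$$

See [10, §2.6]. After conjugation by $U(t)$ these are statements about Sobolev spaces in the time variable alone, and they hold for every dispersion relation.

**Lemma 4.** *Uniformly in $n\in\mathbb Z$ and $\tau\in\mathbb R$,*

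$$\sum_{k\in\mathbb Z}\frac{\langle k\rangle^{\alpha-1}}{\langle\omega(k)+\omega(n-k)-\tau\rangle^{2\gamma}}\lesssim1 .$$

*Proof.* Let $\varphi(\xi)=\omega(\xi)+\omega(n-\xi)-\tau$ and $\lambda\ge1$. The function $\varphi$ is convex and tends to $+\infty$ at $\pm\infty$. So $\{|\varphi|\le\lambda\}$ is a union of at most two compact intervals.

Let $I=[p,p+2\ell]$ be one of them, and let $N=\max_I\langle\xi\rangle$. By the convexity of $\omega(n-\cdot)$ and by (4),

$$4\lambda\ge\varphi(p)-2\varphi(p+\ell)+\varphi(p+2\ell)\ge-\Omega(p,\ell,\ell)\gtrsim\big(\ell N^{\alpha-1}\big)^2 .$$

It follows that

$$\sum_{k\in I\cap\mathbb Z}\langle k\rangle^{\alpha-1}\lesssim(1+\ell)N^{\alpha-1}\lesssim\lambda^{1/2}.$$

To see the first inequality, note that $\langle k\rangle\ge N/2$ on $I$ if $\ell\le N/4$. If $\ell>N/4$, use $\sum_{|k|\le N}\langle k\rangle^{\alpha-1}\lesssim N^\alpha$.

Summing over $\lambda=1,2,4,\dots$ bounds the series in the lemma by $C\sum_\lambda\lambda^{1/2-2\gamma}$. This is finite because $\gamma>\frac14$. ∎

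**Proposition 5.** *For $s\ge s_0$,*

$$\|u_1\overline{u_2}u_3\|_{X^{s,-\gamma}}\lesssim\|u_1\|_{X^{s,b}}\|u_2\|_{X^{s,b}}\|u_3\|_{X^{s,b}} .$$

*Proof.* We first show that

$$\|fg\|_{L^2(\mathbb R\times\mathbb T)}\lesssim\|f\|_{X^{s_0,b}}\|g\|_{X^{0,\gamma}} .\tag{9}$$

Up to a constant,

$$\widehat{fg}(\tau,n)=\int_{\mathbb R}\sum_k\widehat f(\omega(k)+\mu,k)\;\widehat g(\tau-\omega(k)-\mu,n-k)\,d\mu .$$

By Plancherel's theorem and Cauchy–Schwarz in $(\mu,k)$, estimate (9) follows from

$$\sup_{\tau,n}\int_{\mathbb R}\langle\mu\rangle^{-2b}\sum_k\frac{\langle k\rangle^{-2s_0}}{\langle\tau-\mu-\omega(k)-\omega(n-k)\rangle^{2\gamma}}\,d\mu<\infty .$$

This holds by Lemma 4, since $-2s_0=\alpha-1$ and $2b>1$.

Next, for any $g\in X^{0,\gamma}$,

$$\Big|\iint u_1\overline{u_2}u_3\,\bar g\Big|\le\|u_2u_1\|_{L^2}\|u_3g\|_{L^2}.$$

Applying (9) twice and using duality and $\gamma<b$, we get

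$$\|u_1\overline{u_2}u_3\|_{X^{0,-\gamma}}\lesssim\|u_1\|_{X^{0,b}}\|u_2\|_{X^{s_0,b}}\|u_3\|_{X^{s_0,b}} .\tag{10}$$

The bound on the integral used only the moduli $|u_i|$. So (10) also holds with the indices on the right permuted in any way.

Finally, we may replace each $\widehat{u_i}$ by $|\widehat{u_i}|$. This preserves the right side of the proposition and does not decrease the left side. We have

$$\langle n_1-n_2+n_3\rangle^s\lesssim\langle n_1\rangle^s+\langle n_2\rangle^s+\langle n_3\rangle^s .$$

Apply (10) to each of the three resulting terms, placing the factor that carries the weight in $X^{0,b}$. Since $s\ge s_0$, the proposition follows. ∎

*Proof of Theorem B.* Let $\delta=1-b-\gamma>0$ and

$$\Phi(u)=U(t)u_0-i\sigma\int_0^tU(t-t')\,(|u|^2u)(t')\,dt' .$$

Write $\|\cdot\|$ for the $X^{s,b}_T$ norm, with $T\le1$. By (8) and Proposition 5, applied to extensions,

$$\|\Phi(u)\|\le C\|u_0\|_s+CT^\delta\|u\|^3,\qquad\|\Phi(u)-\Phi(\tilde u)\|\le CT^\delta(\|u\|+\|\tilde u\|)^2\|u-\tilde u\| .$$

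If $T^\delta R^2$ is small, $\Phi$ is a contraction on the ball of radius $2CR$, and its fixed point is a Lipschitz function of $u_0$.

For uniqueness in all of $X^{s,b}_T$, take two solutions with the same datum. Their norms do not increase under restriction to a subinterval. The difference estimate, applied on consecutive intervals of a fixed small length, therefore shows that they agree on $[0,T]$. ∎

**Remark.** Lemma 4 also gives the Strichartz estimate of [5, Theorem 3], including its endpoint. Indeed,

$$\langle k\rangle^{-s_0}\langle n-k\rangle^{-s_0}\le\langle k\rangle^{\alpha-1}+\langle n-k\rangle^{\alpha-1},$$

and $\omega(k)+\omega(n-k)$ is invariant under $k\mapsto n-k$. The proof of (9) thus yields $\|f^2\|_{L^2}\lesssim\|f\|_{X^{s_0/2,b}}^2$. Hence

$$\|U(t)u_0\|_{L^4([0,2\pi]\times\mathbb T)}\lesssim\|u_0\|_{(1-\alpha)/4}.$$

## References

1. A. Babin, A. Ilyin, E. Titi, *On the regularization mechanism for the periodic Korteweg–de Vries equation*, Comm. Pure Appl. Math. 64 (2011).
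2. J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I*, Geom. Funct. Anal. 3 (1993).
3. J. Bourgain, *Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity*, Int. Math. Res. Not. (1998).
4. Y. Cho, G. Hwang, S. Kwon, S. Lee, *Well-posedness and ill-posedness for the cubic fractional Schrödinger equations*, Discrete Contin. Dyn. Syst. 35 (2015); arXiv:1311.0082.
5. S. Demirbas, M. B. Erdoğan, N. Tzirakis, *Existence and uniqueness theory for the fractional Schrödinger equation on the torus*, arXiv:1312.5249.
6. M. B. Erdoğan, T. B. Gürel, N. Tzirakis, *Smoothing for the fractional Schrödinger equation on the torus and the real line*, Indiana Univ. Math. J. 68 (2019); arXiv:1703.00946.
7. A. Megretski, N. Skouloudis, *Global well-posedness for the periodic fractional cubic NLS in 1D*, arXiv:2508.01204.
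8. T. Roy, *Adapted linear-nonlinear decomposition and global well-posedness for solutions to the defocusing cubic wave equation on $\mathbb R^3$*, arXiv:0710.1115.
9. C. Sun, N. Tzvetkov, *Gibbs measure dynamics for the fractional NLS*, SIAM J. Math. Anal. 52 (2020); arXiv:1912.07303.
10. T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, CBMS Regional Conference Series in Mathematics 106, AMS, 2006.
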